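# Morphisms determined by objects: One pullback suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Auslander, in the form corrected by Ringel, says that a morphism of modules over an artin algebra, with kernel $K$ and cokernel $Q$, is right determined by $\operatorname{Tr}D(K)\oplus P(\operatorname{soc}Q)$. We prove it by writing the morphism as a pullback of a map between two injective modules. Kernel and cokernel are handled together, and neither almost split sequences nor the Auslander–Reiten formula are needed. Ringel's descriptions of the minimal right determiner and of the kernel-determined morphisms then follow quickly.

Throughout, $\Lambda$ is an artin algebra over a commutative artinian ring $k$, and modules are finitely generated left $\Lambda$-modules. We write $D$ for the usual duality, $\operatorname{Tr}$ for the transpose, and $P(M)$ and $I(M)$ for the projective cover and the injective envelope of $M$. Following Auslander [A1], a module $C$ *right determines* $\alpha\colon X\to Y$ if a map $f\colon M\to Y$ factors through $\alpha$ as soon as all the composites $f\phi$ with $\phi\colon C\to M$ do.

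Auslander gave a formula for such a module in [A2], Theorem 2.6. Ringel [R] showed that its projective part is wrong in general and established the following version.

**Theorem 1** (Auslander, Ringel). *A morphism $\alpha\colon X\to Y$ with kernel $K$ and cokernel $Q$ is right determined by $\operatorname{Tr}D(K)\oplus P(\operatorname{soc}Q)$.*

The proof in [R] has two stages. One first uses $P(\operatorname{soc}Q)$ to force the image of $f$ into the image of $\alpha$. One then decomposes $K$ and compares an induced extension with an almost split sequence. The second stage can be shortened by quoting Auslander's defect formula or the Auslander–Reiten formula, see [ARS], XI.1 and [JL], Lemma 4.2, but these formulas then carry the work. Krause [K1] obtains right determiners from injective objects in a functor category, without computing them from $K$ and $Q$.

The proof given here needs only the tensor–Hom adjunction and the extension property of injective modules. A map between injective modules has a right determiner which can be read off from the adjunction, and every morphism is a pullback of such a map. Both summands in Theorem 1 arise as the cokernel of a single map. The socle appears simply because $I(Q)=I(\operatorname{soc}Q)$.

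Section 1 illustrates this. Section 2 contains the whole proof of Theorem 1 and is independent of the other sections. In sections 3 and 4 we derive the other two theorems of [R].

**Credits.** The three theorems are known, and so are the ingredients of the proof. The sequence (1) below is the classical first step towards the Auslander–Reiten and defect formulas, see [Ga], [K3] and the appendix of [K2]. The deduction of Lemma 1 from (1) is a case of Krause's criterion in [K1], section 3. That right determination passes to pullbacks is recorded in [JL], Lemma 2.2. Squares like the one in Lemma 2, or their duals, were used by Gentle [Ge] to embed finitely presented functors into injective ones, see also [P], Theorem 7.6, and the map $(\alpha,u)$ occurring there is the Mimo construction of [RS]. Our contribution is to choose the square so that it yields exactly the module of Theorem 1. We do not know an earlier source for this proof.

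## 1. Two examples

Let $\Lambda$ be the path algebra of $1\leftarrow 2\leftarrow 3$. Thus $S(1)=P(1)$, $P(3)=I(1)$ and $S(3)=I(3)$.

**Example 1.** The inclusion $\alpha\colon S(1)\to P(3)$ is Ringel's first counterexample to the formula of [A2]. Its cokernel is $I(2)$, so $\alpha$ is the pullback of $0\to I(2)$ along the projection $P(3)\to I(2)$. A map $M\to I(2)$ is zero if and only if it vanishes at the vertex $2$, that is, on the images of all maps $P(2)\to M$. Hence $\alpha$ is right determined by $P(2)=P(\operatorname{soc}I(2))$.

**Example 2.** A non-zero map $\alpha\colon P(2)\to I(2)$ has kernel $S(1)$ and cokernel $S(3)$. Let $d\colon I(1)\to I(2)$ and $w\colon I(2)\to I(3)$ be surjections. Then $\alpha$ is a pullback of $\binom d0\colon I(1)\to I(2)\oplus I(3)$ along $\binom 1w$. Replacing each $I(x)$ by $P(x)$ turns $\binom d0$ into a map $P(1)\to P(2)\oplus P(3)$ with cokernel $S(2)\oplus P(3)$. This is the module $\operatorname{Tr}D\,S(1)\oplus P(S(3))$ of Theorem 1.

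## 2. The proof of Theorem 1

For an injective module $I$, let $\nu^-I=\operatorname{Hom}_{\Lambda^{\mathrm{op}}}(DI,\Lambda)$. This is the inverse Nakayama functor. We recall two of its values.

(a) If $0\to K\to I_0\xrightarrow{d}I_1$ is a minimal injective copresentation, then $\operatorname{Cok}(\nu^-d)=\operatorname{Tr}D(K)$. This is the definition of the transpose of $DK$.

(b) We have $\nu^-I(Q)=P(\operatorname{soc}Q)$. Indeed, $I(Q)=I(\operatorname{soc}Q)$, and for a primitive idempotent $e$ the functor $\nu^-$ sends the injective envelope $D(e\Lambda)$ of the simple module $\Lambda e/\operatorname{rad}\Lambda e$ to its projective cover $\Lambda e$.

**Lemma 1.** *A map $\delta\colon I\to J$ between injective modules is right determined by $C=\operatorname{Cok}(\nu^-\delta)$.*

Proof. Since $DI$ is finitely generated projective, $\operatorname{Hom}(\nu^-I,M)\cong DI\otimes_\Lambda M$. The adjunction therefore gives
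$$D\operatorname{Hom}(\nu^-I,M)\cong D(DI\otimes_\Lambda M)\cong\operatorname{Hom}(M,I),$$
naturally in $I$ and $M$. Applying the right exact functor $D\operatorname{Hom}(-,M)$ to $\nu^-I\to\nu^-J\to C\to0$, we obtain an exact sequence
$$\operatorname{Hom}(M,I)\xrightarrow{\ \delta\circ-\ }\operatorname{Hom}(M,J)\xrightarrow{\ \theta_M\ }D\operatorname{Hom}(C,M)\longrightarrow0, \tag{1}$$
natural in $M$. Let $f\colon M\to J$ be such that $f\phi$ factors through $\delta$ for every $\phi\colon C\to M$. Then $\theta_C(f\phi)=0$, and by naturality
$$\theta_M(f)(\phi)=\theta_C(f\phi)(1_C)=0$$
for every $\phi$. So $\theta_M(f)=0$, and $f$ factors through $\delta$. $\square$

**Lemma 2.** *Let $\alpha\colon X\to Y$ have kernel $K$ and cokernel $Q$, and let $0\to K\to I_0\xrightarrow{d}I_1$ be exact with $I_0,I_1$ injective. Then there is a pullback square*
$$\begin{array}{ccc}
X&\xrightarrow{\quad\alpha\quad}&Y\\[2pt]
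{\scriptstyle u}\big\downarrow\ &&\ \big\downarrow{\scriptstyle g}\\[2pt]
I_0&\xrightarrow{\ \delta=\binom d0\ }&I_1\oplus I(Q).
\end{array}$$

Proof. Extend $K\to I_0$ to $u\colon X\to I_0$. As $du$ vanishes on $K$ and $I_1$ is injective, $du=v\alpha$ for some $v\colon Y\to I_1$. Let $w$ be the composite $Y\to Q\subseteq I(Q)$. With $g=\binom vw$, the square commutes.

Suppose that $g(y)=\delta(z)$, that is, $v(y)=d(z)$ and $w(y)=0$. The second equation gives $y=\alpha(x)$ for some $x\in X$. The first then gives $d(z-u(x))=0$, so $z-u(x)=u(x_0)$ with $x_0\in K$. Thus $x+x_0$ is sent to $y$ by $\alpha$ and to $z$ by $u$. It is the only such element, since $u$ is injective on $K$. $\square$

**Proof of Theorem 1.** Take the square of Lemma 2 for a minimal injective copresentation of $K$. By (a) and (b), the cokernel of $\nu^-\delta$ is
$$C=\operatorname{Tr}D(K)\oplus P(\operatorname{soc}Q).$$
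Let $f\colon M\to Y$ be such that $f\phi$ factors through $\alpha$ for every $\phi\colon C\to M$. Then every $gf\phi$ factors through $g\alpha=\delta u$, hence through $\delta$. By Lemma 1, $gf$ factors through $\delta$. Since the square is a pullback, $f$ factors through $\alpha$. $\square$

## 3. Minimal right determiners

A map $\alpha\colon X\to Y$ is *right minimal* if its kernel contains no non-zero direct summand of $X$. By Fitting's lemma, any endomorphism $h$ of $X$ with $\alpha h=\alpha$ is then invertible. For arbitrary $\alpha$, write $X=X_0\oplus X_1$ with $\alpha(X_0)=0$ and $\alpha|X_1$ right minimal. The kernel of $\alpha|X_1$ is called the *intrinsic kernel* of $\alpha$. The same maps factor through $\alpha$ and through $\alpha|X_1$, so the two have the same right determiners.

For an indecomposable projective module $P$, let $\iota\colon\operatorname{rad}P\to P$ be the inclusion. As in [ARS], we say that $P$ *almost factors through* $\alpha$ if there is a map $\eta\colon P\to Y$ such that $\eta\iota$ factors through $\alpha$ but $\eta$ does not.

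**Lemma 3.** *Let $\alpha$ have kernel $K$, and let $P_\alpha$ be the direct sum of representatives of the indecomposable projective modules which almost factor through $\alpha$. Then $\operatorname{Tr}D(K)\oplus P_\alpha$ right determines $\alpha$.*

Proof. Suppose that $f\colon M\to Y$ does not factor through $\alpha$, whereas $f\phi$ does for every $\phi\colon\operatorname{Tr}D(K)\to M$. By Theorem 1, there is a map $\psi\colon P\to M$, with $P$ indecomposable projective, such that $f\psi$ does not factor through $\alpha$. Choose $P$ and $\psi$ so that $\psi(P)$ has least possible length. It suffices to show that $P$ almost factors through $\alpha$.

Since $\psi\ne0$, the module $\psi(\operatorname{rad}P)$ is shorter than $\psi(P)$. Hence $f\psi\iota\chi$ factors through $\alpha$ for every map $\chi$ from an indecomposable projective module to $\operatorname{rad}P$. By assumption, the same holds for every $\chi\colon\operatorname{Tr}D(K)\to\operatorname{rad}P$. So $f\psi\iota$ factors through $\alpha$ by Theorem 1, and we may take $\eta=f\psi$. $\square$

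For the opposite direction we use Auslander's method of constructing morphisms determined by a given module, compare [ARS], XI.3 and [JL], Theorem 4.3. Here too, the sequence (1) is all that is needed.

**Lemma 4.** *If $\alpha\colon X\to Y$ is right minimal and right determined by $C$, then its kernel $K$ is a direct summand of $(D\operatorname{Tr}C)^n$ for some $n$.*

Proof. Let $p\colon P_1\to P_0$ be a minimal projective presentation of $C$, and write $\delta\colon I\to J$ for $D\operatorname{Hom}(p,\Lambda)$. Then $\operatorname{Ker}\delta=D\operatorname{Tr}C$ and $\nu^-\delta\cong p$, so (1) applies.

The maps $C\to Y$ which factor through $\alpha$ form a $k$-submodule of $\operatorname{Hom}(C,Y)$. It is the common kernel of finitely many elements $\lambda_1,\dots,\lambda_n$ of $D\operatorname{Hom}(C,Y)$. By (1), we have $\lambda_i=\theta_Y(g_i)$ for suitable $g_i\colon Y\to J$. Let $\beta\colon Z\to Y$ be the pullback of $\delta^{\oplus n}\colon I^n\to J^n$ along $(g_i)_i\colon Y\to J^n$.

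For $f\colon M\to Y$ and $\phi\colon C\to M$, naturality gives $\lambda_i(f\phi)=\theta_M(g_if)(\phi)$. Since $C$ right determines $\alpha$, we conclude that
$$f\text{ factors through }\alpha\iff\theta_M(g_if)=0\text{ for all }i\iff f\text{ factors through }\beta .$$
In particular, $\alpha=\beta a$ and $\beta=\alpha b$ for some maps $a,b$. As $\alpha$ is right minimal, $ba$ is an automorphism of $X$. Its restriction to $K$ is an automorphism which factors through $\operatorname{Ker}\beta\cong(D\operatorname{Tr}C)^n$. $\square$

**Theorem 2** ([ARS], XI.2; [R], Theorem 2). *Let $T$ be the direct sum of $P_\alpha$ and of the modules $\operatorname{Tr}D(L)$, where $L$ runs through the isomorphism classes of indecomposable direct summands of the intrinsic kernel of $\alpha$. Then $T$ right determines $\alpha$, and $T$ is a direct summand of every module which right determines $\alpha$.*

Proof. We may assume that $\alpha$ is right minimal. Multiplicities of summands do not affect right determination, so Lemma 3 gives the first assertion.

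Now let $C$ right determine $\alpha$. By Lemma 4 and the Krull–Schmidt theorem, each $L$ is isomorphic to $D\operatorname{Tr}C'$ for an indecomposable non-projective summand $C'$ of $C$. Thus $\operatorname{Tr}D(L)\cong C'$.

For the projective summands we argue as in [R], Lemma 6. If $P$ almost factors through $\alpha$ by means of $\eta$, there is $\phi\colon C\to P$ such that $\eta\phi$ does not factor through $\alpha$. The image of $\phi$ cannot lie in $\operatorname{rad}P$, so $\phi$ is surjective and splits.

The indecomposable summands of $T$ are pairwise non-isomorphic, hence $T$ is a summand of $C$. $\square$

## 4. Kernel-determined morphisms

Ringel calls $\alpha$ *kernel-determined* if $\operatorname{Tr}D(\operatorname{Ker}\alpha)$ right determines it. This module has no non-zero projective summand. By Theorem 2, $\alpha$ is therefore kernel-determined if and only if no indecomposable projective module almost factors through $\alpha$.

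Let $\epsilon\colon X\to N$ be an epimorphism. Define $\overline X\subseteq I(X)$ by $\overline X/X=\operatorname{soc}(I(X)/X)$. Choose an extension $\overline\epsilon\colon\overline X\to I(N)$ of $\epsilon$, and let $I_\epsilon(N)$ be its image. Note that $\operatorname{soc}I(N)\subseteq N\subseteq I_\epsilon(N)$.

**Theorem 3** ([R], Theorem 3). *For $N\subseteq Y\subseteq I(N)$, the composite $\alpha\colon X\xrightarrow{\epsilon}N\subseteq Y$ is kernel-determined if and only if $Y\cap I_\epsilon(N)=N$.*

Proof. Let $P$ be indecomposable projective and $\eta\colon P\to Y$. Then $\eta$ factors through $\alpha$ if and only if $\eta(P)\subseteq N$. Moreover, $Y\cap I_\epsilon(N)$ is a sum of images of indecomposable projective modules. So it is enough to show that $\eta\iota$ factors through $\alpha$ if and only if $\eta(P)\subseteq I_\epsilon(N)$.

If $\eta(P)\subseteq I_\epsilon(N)$, lift $\eta$ along $\overline\epsilon$ to $\psi\colon P\to\overline X$. As $\overline X/X$ is semisimple, $\psi(\operatorname{rad}P)\subseteq X$. Hence $\eta\iota$ factors through $\alpha$.

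Conversely, let $\eta\iota=\alpha\eta'$, and extend $\eta'$ to $\psi\colon P\to I(X)$. Since $\psi(\operatorname{rad}P)\subseteq X$, we have $\psi(P)\subseteq\overline X$. The map $\eta-\overline\epsilon\psi$ vanishes on $\operatorname{rad}P$, so its image lies in $\operatorname{soc}I(N)\subseteq I_\epsilon(N)$. Hence $\eta(P)\subseteq I_\epsilon(N)$. $\square$
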